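\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title{A short proof of the prime power congruences\\ for Fishburn numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  The Fishburn numbers $\xi(n)$ are the coefficients of $F(1-q)$, where
  \begin{equation*}
    F(q) = \sum_{n \geq 0} (1-q)(1-q^2)\cdots(1-q^n).
  \end{equation*}
  A.~Straub lifted congruences of G.~Andrews, J.~Sellers and F.~Garvan for
  these numbers, and for a two-parameter family containing them, from primes
  to prime powers. We give a short, self-contained proof of his theorem in
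  full. A recurrence of Euler, applied in a finite ring, expresses the numbers
  modulo $p^\lambda$ as finite sums of binomial coefficients, and the
  congruences hold term by term.
\end{abstract}

\section{Introduction and main results}

Write $(x;q)_n = (1-x)(1-xq)\cdots(1-xq^{n-1})$. The Fishburn numbers
$1, 1, 2, 5, 15, 53, \ldots$ are the coefficients in
\begin{equation*}
  \sum_{n \geq 0} \xi(n) q^n = F(1-q), \qquad F(q) = \sum_{n \geq 0} (q;q)_n .
\end{equation*}
They enumerate regular linearized chord diagrams \cite{zagier}, and also
interval orders and ascent sequences \cite{bcdk}. G.~Andrews and J.~Sellers
\cite{as} found that, for half of all primes $p$, they vanish modulo $p$ along
certain progressions $pm-j$. F.~Garvan \cite{garvan} obtained further
congruences of this kind, and A.~Straub \cite{straub} proved versions modulo
prime powers. Our aim is to derive Straub's theorem from scratch, using only
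finite sums.

The theorem concerns the integers $\xi_{r,s}(n)$ given by
\begin{equation*}
  \sum_{n \geq 0} \xi_{r,s}(n) q^n = (1-q)^s F((1-q)^r),
\end{equation*}
so that $\xi(n) = \xi_{1,0}(n)$. For $k \in \mathbb{Z}$, let
$\omega(k) = k(3k-1)/2$ be the $k$th pentagonal number, and let
$S(p,r,s) \subseteq \{0,1,\ldots,p-1\}$ consist of the residues modulo $p$ of
the numbers $s + r\omega(k)$. For a prime $p \geq 5$, define the digits
$i_0, i_1 \in \{0,1,\ldots,p-1\}$ by
\begin{equation*}
  s - r/24 \equiv i_0 + i_1 p \pmod{p^2},
\end{equation*}
and put $S^*(p,r,s) = S(p,r,s) \setminus \{i_0\}$. In \cite{straub}, the
number $i_1$ is denoted by $\operatorname{digit}_1(s-r/24;p)$.

\begin{theorem}[Straub, \cite{straub}]\label{thm:main}
  Fix a prime $p$ and integers $r,s$ with $p \nmid r$. The congruence
  \begin{equation*}
    \xi_{r,s}(p^\lambda m - j) \equiv 0 \pmod{p^\lambda}
  \end{equation*}
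  holds for all integers $m, \lambda \geq 1$ in each of the following cases:
  \begin{enumerate}
    \item[\textup{(a)}] $1 \leq j \leq p-1-\max S(p,r,s)$;
    \item[\textup{(b)}] $p \geq 5$, $i_1 \neq p-1$ and
    $1 \leq j \leq p-1-\max S^*(p,r,s)$.
  \end{enumerate}
\end{theorem}

The earlier proofs known to us all rest on D.~Zagier's ``strange identity''
\cite{zagier},
\begin{equation}
  F(q) \mathrel{\text{``$=$''}}
  -\frac12 \sum_{k \in \mathbb{Z}} (-1)^k |6k-1| \, q^{\omega(k)},
  \label{eq:strange}
\end{equation}
which is an equality of asymptotic expansions at roots of unity. From these
expansions, Andrews and Sellers, and then Garvan, derive divisibility
properties of the $p$-dissections of the partial sums of $F$. Straub combines
their two results with Kummer's theorem on carries. S.~Ahlgren and B.~Kim
\cite{ak} prove a stronger dissection theorem, again from Zagier's expansions,
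and recover prime power congruences for $\xi(n)$.

The work closest to ours is that of P.~Guerzhoy, Z.~Kent and L.~Rolen
\cite{gkr}, who avoid dissections and treat a whole class of partial theta
functions. Using \eqref{eq:strange}, an expansion in $L$-values and Stirling
inversion, they write $\xi(n)$ as a linear functional applied to the
polynomial $x\binom{(x^2-1)/24}{n}$. An argument from the theory of $p$-adic
measures shows that this functional preserves congruences, and Kummer's
theorem gives the divisibility of the values of the polynomial.

The idea of checking divisibility term by term is therefore theirs. Our
contribution is to reach that step directly from the definition of $F$,
without \eqref{eq:strange}, asymptotic expansions, $L$-values or measures, by
means of the following formula.

\begin{theorem}\label{thm:sum}
  Let $p$ be an odd prime, and let $r$, $s$, $n \geq 0$ and $\lambda \geq 1$
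  be integers. With $M = p^{\lambda n}$, we have
  \begin{equation}
    -4\,\xi_{r,s}(n) \equiv \sum_{-M < k \leq M} (-1)^{n+k} |6k-1|
    \binom{s + r\omega(k)}{n} \pmod{p^\lambda}. \label{eq:sum}
  \end{equation}
\end{theorem}

Here and below, $\binom{a}{n} = a(a-1)\cdots(a-n+1)/n!$ for every integer $a$.
Section~\ref{sec:prelim} proves the recurrence of Euler from which
\eqref{eq:sum} comes. In Section~\ref{sec:proofs} we deduce
Theorem~\ref{thm:sum} and then Theorem~\ref{thm:main}, with a one-line
binomial identity in place of Kummer's theorem. Two examples show the role of
the weight $|6k-1|$.

\begin{example}
  We have $S(23,1,0) = \{0,1,2,3,5,7,8,11,12,15,17,22\}$, with $i_0 = 22$ and
  $i_1 = 0$. Thus case (a) is empty, while case (b) allows $1 \leq j \leq 5$.
  For $n = 22$, the binomial coefficients in \eqref{eq:sum} are not all
  divisible by $23$, since $k = 4$ gives $\binom{22}{22} = 1$. The missing
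  factor is supplied by the weight $6k-1 = 23$.
\end{example}

\begin{example}
  For $(p,r,s) = (5,-1,0)$ we have $i_0 = i_1 = 4$, so case (b) does not
  apply. The term $k = 1$ of \eqref{eq:sum} equals $-5$ for every $n$, and so
  vanishes modulo $5$ but not modulo $25$. This fits Straub's computation that
  $\xi_{-1,0}(24) \equiv 20 \pmod{25}$, which we recover in
  Remark~\ref{rk:sharp}.
\end{example}

\section{Preliminaries}\label{sec:prelim}

Let $t$ and $x$ be elements of a commutative ring such that $1-t$ and $1-x$
are nilpotent. These two elements generate a nilpotent ideal, which contains
$1-t^i$ and $1-t^ix$ for all $i \geq 0$. Consequently, the sums
\begin{equation*}
  F(t) = \sum_{n \geq 0} (t;t)_n, \qquad
  G(x) = \sum_{n \geq 0} x^n (x;t)_{n+1} = (1-x) \sum_{n \geq 0} x^n (tx;t)_n
\end{equation*}
have only finitely many nonzero terms, and the same is true of each $G(t^ix)$.

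The next recurrence is the one behind Euler's proof of the pentagonal number
theorem; see \cite{andrews}. It is also the starting point of Zagier's proof
of \eqref{eq:strange}.

\begin{lemma}[Euler]\label{lem:euler}
  If $1-t$ and $1-x$ are nilpotent, then
  \begin{equation*}
    G(x) = 1 - tx^2 - t^2x^3 G(tx).
  \end{equation*}
\end{lemma}

\begin{proof}
  Put $P_n = (tx;t)_n$. Since $P_0 = 1$ and $P_{n+1} - P_n = -t^{n+1}xP_n$,
  \begin{equation*}
    G(x) = (1-x) \sum_{n \geq 0} x^n P_n
    = 1 + \sum_{n \geq 0} x^{n+1} (P_{n+1} - P_n)
    = 1 - tx^2 \sum_{n \geq 0} (tx)^n P_n .
  \end{equation*}
  Separating the term $n = 0$ shows that the last sum is $1 + tx\,G(tx)$.
\end{proof}

\section{Proofs}\label{sec:proofs}

Like Zagier, we iterate the recurrence and take a derivative at $x = 1$. The
difference is that our $t$ has finite order, so that the iteration returns to
$G(x)$ after finitely many steps. The outcome is an exact, finite form of
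\eqref{eq:strange}.

\begin{lemma}\label{lem:finite}
  Let $t$ be an element of a commutative ring $R$. If $1-t$ is nilpotent and
  $t^M = 1$ for an odd integer $M \geq 1$, then
  \begin{equation}
    -4F(t) = \sum_{-M < k \leq M} (-1)^k |6k-1| \, t^{\omega(k)} .
    \label{eq:finite}
  \end{equation}
\end{lemma}

\begin{proof}
  Work in $R[\varepsilon]/(\varepsilon^2)$ and take $x = 1+\varepsilon$. For
  $k \geq 0$, set
  \begin{equation*}
    u_k = (-1)^k x^{3k} t^{\omega(-k)} G(t^kx).
  \end{equation*}
  Lemma~\ref{lem:euler} gives
  $G(t^kx) = 1 - t^{2k+1}x^2 - t^{3k+2}x^3G(t^{k+1}x)$. Because
  $\omega(-k)+2k+1 = \omega(k+1)$ and $\omega(-k)+3k+2 = \omega(-k-1)$, this
  says that
  \begin{equation*}
    u_k - u_{k+1}
    = (-1)^k x^{3k} t^{\omega(-k)} + (-1)^{k+1} x^{3k+2} t^{\omega(k+1)} .
  \end{equation*}
  As $M$ is odd, it divides $\omega(-M) = M(3M+1)/2$. Hence
  $u_M = -x^{3M}G(x)$, while $u_0 = G(x)$. Summing over $0 \leq k < M$, we
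  obtain
  \begin{equation*}
    (1 + x^{3M})\, G(x) = \sum_{-M < k \leq M} (-1)^k x^{e(k)} t^{\omega(k)},
    \qquad e(k) = \frac{|6k-1|-1}{2}.
  \end{equation*}
  Now $G(x) = -\varepsilon \sum_n x^n (tx;t)_n = -\varepsilon F(t)$, so the
  left side is $-2\varepsilon F(t)$. On the right,
  $x^{e(k)} = 1 + e(k)\varepsilon$. Comparing the coefficients of $1$ and of
  $\varepsilon$ yields
  \begin{equation*}
    0 = \sum_{-M < k \leq M} (-1)^k t^{\omega(k)}, \qquad
    -2F(t) = \sum_{-M < k \leq M} (-1)^k e(k)\, t^{\omega(k)} .
  \end{equation*}
  The first equation plus twice the second is \eqref{eq:finite}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sum}]
  Take $R = \mathbb{Z}[[q]]/(p^\lambda, q^{n+1})$ and $t = (1-q)^r$. Then $t$
  belongs to $1+qR$, a multiplicative group of odd order $M = p^{\lambda n}$.
  So $1-t$ is nilpotent and $t^M = 1$, and Lemma~\ref{lem:finite} applies.
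  Multiply \eqref{eq:finite} by $(1-q)^s$ and compare coefficients of $q^n$,
  using that the coefficient of $q^n$ in $(1-q)^a$ is $(-1)^n\binom{a}{n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  The set $S(p,r,s)$ contains the residues of $s$ and $s+r$. For $p = 2$ it is
  therefore $\{0,1\}$, and there is nothing to prove. Let $p$ be odd, and put
  $n = p^\lambda m - j$. By Theorem~\ref{thm:sum}, it is enough to show that,
  for every integer $k$,
  \begin{equation}
    (6k-1) \binom{a}{n} \equiv 0 \pmod{p^\lambda}, \qquad
    \text{where } a = s + r\omega(k). \label{eq:term}
  \end{equation}
  Let $D = (a+1)(a+2)\cdots(a+j)$. Since $n+j = p^\lambda m$, we have
  \begin{equation}
    D \binom{a}{n} = (n+1)(n+2)\cdots(n+j) \binom{a+j}{n+j}
    \equiv 0 \pmod{p^\lambda}. \label{eq:absorb}
  \end{equation}

  Let $a_0 \in S(p,r,s)$ be the residue of $a$ modulo $p$. If
  $a_0 + j \leq p-1$, then $p \nmid D$, and \eqref{eq:term} follows from
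  \eqref{eq:absorb}. This settles case (a), as well as case (b) when
  $a_0 \neq i_0$.

  There remains case (b) with $a_0 = i_0$. From
  \begin{equation}
    a = s - \frac{r}{24} + \frac{r}{24}(6k-1)^2 \label{eq:square}
  \end{equation}
  and $p \nmid r$, we see that $p$ divides $6k-1$, and hence that
  $a \equiv i_0 + i_1p \pmod{p^2}$. Since $i_0 + i_1p < p^2-p$ and $j < p$,
  none of $a+1, \ldots, a+j$ is divisible by $p^2$, and at most one is
  divisible by $p$. Thus $p^2 \nmid D$. By \eqref{eq:absorb},
  $p^{\lambda-1}$ divides $\binom{a}{n}$, and together with $p \mid 6k-1$ this
  gives \eqref{eq:term}.
\end{proof}

The proof is now complete. We add two by-products concerning the hypothesis
$i_1 \neq p-1$.

\begin{remark}
  When $\lambda = 1$, the divisibility $p \mid 6k-1$ already implies
  \eqref{eq:term}. So case (b) holds modulo $p$ with no condition on $i_1$,
  which is the main theorem of Garvan \cite{garvan}.
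\end{remark}

\begin{remark}\label{rk:sharp}
  Straub shows by examples that the condition on $i_1$ cannot be dropped when
  $\lambda = 2$. In fact, it is needed whenever case (b) goes beyond case (a).
  Suppose that $p \geq 5$, $p \nmid r$, $i_1 = p-1$ and
  \begin{equation*}
    p - i_0 \leq j \leq p-1-\max S^*(p,r,s),
  \end{equation*}
  and consider \eqref{eq:sum} with $\lambda = 2$ and $n = p^2-j$. The terms
  with $p \nmid 6k-1$ vanish as before. For the others, \eqref{eq:square}
  gives $a \equiv i_0 + (p-1)p \pmod{p^2}$. Since $n < p^2$, the residue of
  $\binom{a}{n}$ modulo $p$ depends only on $a$ modulo $p^2$, and by Lucas'
  theorem it is that of $\binom{i_0}{p-j}$.

  To add up the weights, note that $d = |6k-1|$ runs through the integers
  $0 < d < 6M$ coprime to $6$, and that $(-1)^k = \chi(d)$ for the character
  $\chi = \left(\frac{12}{\cdot}\right)$. The multiples of $p$ contribute
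  \begin{equation*}
    \chi(p)\, p \sum_{0 < d < 6M/p} \chi(d)\, d = -4\chi(p)\, p,
  \end{equation*}
  by Lemma~\ref{lem:finite} with $R = \mathbb{Z}$, $t = 1$ and $M/p$ in place
  of $M$. Therefore
  \begin{equation*}
    \xi_{r,s}(p^2-j) \equiv (-1)^{j+1} \chi(p)\, p \binom{i_0}{p-j}
    \not\equiv 0 \pmod{p^2}.
  \end{equation*}
  This gives $\xi_{-1,0}(24) \equiv 20$, $\xi_{23,0}(22) \equiv 10$ and
  $\xi_{23,0}(23) \equiv 5$ modulo $25$, and $\xi_{23,0}(46) \equiv 42$ modulo
  $49$, matching the four residues computed in \cite{straub}.
\end{remark}

\section{Conclusion}

Modulo an odd prime power and a power of $q$, the element $1-q$ is a root of
unity of odd order. This turns Euler's recurrence into the finite formula
\eqref{eq:sum}, in which the congruences of Andrews and Sellers, Garvan and
Straub are visible in each term.

Similar congruences are known for series attached to torus knots
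\cite{gkr}, \cite{torus}, where they are again deduced from strange
identities. It would be interesting to obtain these from $q$-difference
equations in the same way. We also leave open Straub's conjecture that
Theorem~\ref{thm:main} accounts for all congruences
$\xi(\alpha m + \beta) \equiv 0 \pmod{\rho}$. An approach through
\eqref{eq:sum} would have to control cancellation between the terms, as
Remark~\ref{rk:sharp} does in one simple situation.

\end{document}
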